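# Multipartite quantum secret sharing under energy dissipation within six percent of capacity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the network of Singh, Srivastava and Panigrahi, in which two senders share GHZ states with a helper and reach a receiver through *amplitude damping* channels of decay probability $\gamma$. Firstly, we solve their decoding problem: the optimal success probability is $(1-\gamma/2)^2$. Secondly, we allow public discussion and require vanishing error and leakage. The capacity of the network is then $\min\{1,2K(\gamma)\}$ bits per execution, where $K$ is the two-way secret-key capacity of the channel. Finally, we construct protocols that improve the best known lower bounds on $K$, and on the two-way quantum capacity, for every $0<\gamma<1$. The resulting scheme attains at least 94% of the secret-sharing capacity at every noise level, whereas the earlier rates guarantee less than 85% at $\gamma=1/2$. It is exactly optimal for $\gamma\le0.278$.

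## I. Introduction

A secret sharing scheme distributes information so that a group can recover it together, while its unauthorized subgroups learn nothing. Shamir and Blakley introduced such schemes in 1979 [1], and Hillery, Bužek and Berthiaume gave a quantum version based on GHZ states [2].

Noisy versions have been studied for phase damping [3], and the related task of dense coding to two receivers has been studied for several channels [4]. Singh, Srivastava and Panigrahi [5] treated energy dissipation in a four-party network. They proposed trial measurements for its mixed output states. They left open the optimal measurement and an upper bound on the number of decodable bits.

We show that the limit of this network is set by the two-way secret-key capacity $K(\gamma)$ of amplitude damping. This is the best key rate per channel use, with free authenticated public discussion, against an eavesdropper who holds the environment. The corresponding rate for entanglement is $Q_2(\gamma)\le K(\gamma)$. Both reduce to state distillation problems [6], but neither has been evaluated.

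Put $\eta=1-\gamma$, take logarithms to base two, and let $h$ be the binary entropy. To our knowledge, the best lower bounds on both capacities are the reverse coherent information [7] and the triple-rail and weight-two rates of Abdelhadi *et al.* [8]:

$$
\max_p\,[h(p)-h(\gamma p)],\qquad \frac{\eta\log3}{3},\qquad 
\frac1N\left[\eta^2\log\binom N2+2\gamma\eta\log\frac{N-1}2\right].\tag{1}
$$

The best upper bound is Pirandola's [9]:

$$
K(\gamma)\le U(\gamma):=\max_p\,[h(\eta p)-p\,h(\gamma)]=\log\left(1+\eta\gamma^{\gamma/\eta}\right).\tag{2}
$$

We improve on (1) by two operations. In *splitting*, the sender divides a block into smaller codewords only after hearing how many excitations arrived. This adapts the deck splitting used for key exchange from a deal of cards [10]. It is also related to the bisection method of [11], but our division depends on the sender's data. In *pairing*, the receiver hashes only the excitation count of each pair of sites, and the parties never reconcile the position of a loss within a pair. Hashing a two-site check goes back to [12]. The new contributions are this way of avoiding reconciliation, its combination with splitting, and the resulting rates.

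Section II defines the task and solves it without noise. Section III gives the protocols under dissipation. Section IV evaluates their quality against (1) and (2).

## II. Secret sharing without noise

There are $n$ senders, $m\ge1$ helpers and a receiver, Charlie. One *execution* supplies an ideal GHZ state among the senders and helpers, and one use of a qubit channel from each sender to Charlie. In [5] the senders are Alice and Bob, and the single helper is Dennis.

The senders trust one another and have private classical links among themselves. They hold a uniformly random secret $M$. The shareholders are Charlie and the helpers, and they follow the protocol. During sharing, all other classical communication is public and authenticated. This public channel replaces the noiseless teleportation link from Bob to Charlie assumed in [5]. Eve receives the public transcript and all channel environments.

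For reconstruction, each helper measures his system and sends the result privately to Charlie. A rate $R$ is achievable if, with $\ell\to\infty$ executions and a secret of $\lfloor\ell R\rfloor$ bits, two conditions hold:

- Charlie's error probability tends to zero.
- Before reconstruction, the joint state of Eve and any coalition missing a shareholder becomes independent of $M$ in trace distance.

The supremum of achievable rates is the capacity $C_{\rm ss}$. The protocol of [5] sends two bits, but without noise Charlie can read one of them from the parity of his qubits and Bob's message. Only the other bit requires Dennis.

### Step-1: The GHZ states are measured

Every GHZ qubit is measured in the $\sigma_x$ basis, as in [2]. The outcomes are uniform subject to even total parity. The senders' parities form a string $x$. The helpers can compute $x$ together, and it is independent of the outcomes of any proper subset of them.

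### Step-2: The senders establish a key with Charlie

Over ideal channels they simply transmit a random string $\kappa$.

### Step-3: The secret is masked

The senders publish $M\oplus x\oplus\kappa$, truncating both strings to the length of $M$. A coalition without Charlie lacks $\kappa$, and a coalition without some helper lacks $x$. Hence $R=1$ is achievable.

**No protocol exceeds one bit.** This argument holds with or without noise. Let $Z$ be one helper's reconstruction message and $\Pi$ the transcript. Let $Q$ comprise $\Pi$, Eve and the other shareholders.

Fano's inequality gives $I(M;ZQ)\ge\ell R-o(\ell)$. Secrecy and continuity of conditional entropy give $I(M;Q)=o(\ell)$. Conditioned on $\Pi$, the helper's actions amount to a filter followed by a measurement on his initial system, whose support has dimension $2^\ell$. By the Holevo bound, the outcome has at most $\ell$ bits of mutual information with everything else. Therefore

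$$
\ell R-o(\ell)\le I(M;Z|Q)\le I(MQ;Z|\Pi)\le\ell.\tag{3}
$$

## III. Secret sharing under energy dissipation

Each channel now acts on its qubit and its environment $E$ as

$$
|0\rangle\mapsto|0\rangle|0\rangle_E,\qquad 
|1\rangle\mapsto\sqrt\eta\,|1\rangle|0\rangle_E+\sqrt\gamma\,|0\rangle|1\rangle_E.\tag{4}
$$

**Optimal decoding of the original protocol.** In [5], Alice encodes two uniform bits by a Pauli operation. Bob applies a Pauli operation that Charlie later learns. Dennis's two qubits lie in the span of $|00\rangle,|11\rangle$, so we treat them as one qubit, written last.

Up to relabeling and a flip of Dennis's qubit, Bob's operation is the identity. Writing $[\psi]=|\psi\rangle\langle\psi|$, the four output states are

$$
\begin{aligned}
\rho_{0\pm}&=\tfrac12\big[\,|000\rangle\pm\eta|111\rangle\,\big]+\tfrac{\gamma^2}2[001]+\tfrac{\gamma\eta}2([011]+[101]),\\
\rho_{1\pm}&=\tfrac\eta2\big[\,|100\rangle\pm|011\rangle\,\big]+\tfrac\gamma2([000]+[001]).
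\end{aligned}
$$

Let $F$ be an element of any measurement that Charlie and Dennis perform by local operations and classical communication (LOCC). Denote its diagonal entries by $f_s$. Both $F$ and its partial transpose on Dennis's qubit are positive. Averaging the two resulting bounds with weights $\eta$ and $\gamma$ gives

$$
\begin{aligned}
2|\langle000|F|111\rangle|&\le\eta(f_{000}+f_{111})+\gamma(f_{001}+f_{110}),\\
2|\langle100|F|011\rangle|&\le\eta(f_{100}+f_{011})+\gamma(f_{101}+f_{010}).
\end{aligned}
$$

Thus $\operatorname{tr}F\rho\le\sum_s d_sf_s$ for each of the four states, where

$$
\begin{gathered}
d_{000}=\tfrac{1+\eta^2}2,\qquad d_{111}=\eta^2,\qquad d_{001}=\tfrac\gamma2,\\
d_{100}=d_{011}=\tfrac{\eta(1+\eta)}2,\qquad d_{110}=d_{101}=d_{010}=\tfrac{\gamma\eta}2.
\end{gathered}
$$

Summing over the four measurement elements bounds the success probability by $\frac14\sum_sd_s=(1+\eta)^2/4$.

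Now let both parties make Bell measurements. Charlie guesses the first label from his parity, and the sign from the product of their two signs. He succeeds with probability $(1+\eta^2+\gamma^2)/4+\eta/2$ on $\rho_{0\pm}$ and $\eta$ on $\rho_{1\pm}$. The average meets the bound.

**Result 1.** *The optimal LOCC success probability in the protocol of [5] is $(1-\gamma/2)^2$.*

No LOCC decoder can therefore make that protocol reliable, and we return to the scheme of Section II.

**Reduction to key generation.** Only Step-2 is affected by noise. Running a key protocol on each of the $n$ links achieves the rate $\min\{1,nK\}$.

Conversely, take any sharing protocol. Place all senders and helpers in one laboratory, which prepares the GHZ states itself, and publish the helpers' reconstruction messages. Charlie then recovers $M$. Secrecy against the coalition missing Charlie implies that $M$ remains hidden from Eve. This is a key protocol with $n\ell$ channel uses, so $R\le nK$. Together with (3), this proves the following.

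**Result 2.** *For all $n,m\ge1$, $\;C_{\rm ss}=\min\{1,nK(\gamma)\}$.*

We now construct Step-2 on the link from Alice to Charlie.

### Step-2a: Alice sends a block of excitations

Alice excites a random subset $S$ of $N$ sites. Charlie measures in the energy basis and finds a subset $T\subseteq S$. By (4), Eve holds exactly the basis state labeled by the lost set $L=S\setminus T$. The remaining problem is classical.

Suppose $S$ is a uniform $k$-subset. Charlie announces $j=|T|$, which is binomial with parameters $(k,\eta)$. Given $j$, the pair $T\subseteq S$ is uniform among those of the prescribed sizes. We call this distribution an $(N,k,j)$ *deal*, and write $v(N,k,j)$ for a key rate achievable per copy of it.

If $j=k$, then $T=S$ and Eve knows nothing about $S$. We may therefore take

$$
v(N,k,k)=\log\binom Nk,\qquad v(N,k,0)=0.\tag{5}
$$

### Step-2b: Alice splits a damaged block

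Fix $N=N'+N''$ and $k=k'+k''$. Alice announces a set $\Gamma$, chosen uniformly subject to $|\Gamma|=N'$ and $|\Gamma\cap S|=k'$. Charlie announces $j'=|\Gamma\cap T|$.

Every $S$ admits the same number of sets $\Gamma$. Given the announcements, $(S,T)$ is therefore uniform over all consistent choices. It factors into independent deals on $\Gamma$ and its complement. Moreover, $\Gamma\cap S$ is a uniform $k'$-subset of $S$, so $j'$ is hypergeometric. Pooling deals of the same type from many blocks achieves

$$
v_{\rm split}(N,k,j)=\sum_{j'}\frac{\binom{k'}{j'}\binom{k''}{j-j'}}{\binom kj}\,
\big[v(N',k',j')+v(N'',k'',j-j')\big].\tag{6}
$$

### Step-2c: Charlie hashes the pair counts

As an alternative to splitting, let $N$ be even and group the sites into fixed pairs. Here $S$ may have any distribution. We require only that, for each $S$, the probability of a subset $T\subseteq S$ depends on $|T|$ alone. This holds for the channel itself and for every deal.

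Let $J$ list Charlie's excitation counts in the pairs. On $\ell$ independent copies, the parties proceed as follows, with $\delta>0$ arbitrarily small.

1. Charlie publishes a hash of $J^\ell$ of length $\ell[H(J|S)+\delta]$. By the Slepian–Wolf theorem [13], Alice recovers $J^\ell$ with vanishing error.
2. Alice announces the number $y$ of excitations lost in each pair.
3. For a pair with $y=0$, both record its occupation pattern. For every other pair, both record only Charlie's count. Call this common record $W$.
4. They apply privacy amplification to $W^\ell$.

Outside an event of vanishing probability, Alice's announcement is a function of $L^\ell$, which Eve already has. Her only additional information is the hash. Privacy amplification [14] extracts a key at any rate below $H(W|L)$ minus the hash rate. Hence $H(W|L)-H(J|S)$ is achievable.

The variables $(W,L)$ and $(S,T)$ determine each other. Indeed, if a pair has one loss and one arrival, $L$ identifies the surviving site, and all other cases are immediate. Thus

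$$
H(W|L)=H(S,T)-H(L).
$$

Let $B$ be the number of pairs with one loss and one arrival. Given $(S,J)$, the set $T$ is uniform over $2^B$ possibilities. Since $J$ is a function of $T$,

$$
H(J|S)=H(S,T)-H(S)-\mathbb E B.\tag{7}
$$

Subtracting gives the key rate

$$
H(S)-H(L)+\mathbb E B.\tag{8}
$$

The first two terms form the reverse coherent information. Each mixed pair adds one bit, because Alice never has to learn which of its excitations survived.

In a deal, each of the $N/2$ pairs is mixed with probability $2j(k-j)/[N(N-1)]$. So (8) becomes

$$
v_{\rm pair}(N,k,j)=\log\frac{\binom Nk}{\binom N{k-j}}+\frac{j(k-j)}{N-1}.\tag{9}
$$

Alice may instead excite each site independently with probability $p$ and use this step directly. The rate per channel use is then

$$
R_{\rm pair}(\gamma,p)=h(p)-h(\gamma p)+\gamma\eta p^2.\tag{10}
$$

### Step-2d: The parties optimize when to stop splitting

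We use the following splittings of $(N,k)$:

$$
(6,2)\to2\times(3,1),\qquad (5,2)\to(2,1)+(3,1),
$$

$$
(10,4)\to2\times(5,2),\qquad(20,8)\to2\times(10,4).
$$

Blocks with $k=1$ use (5). Larger blocks are split, except in the cases tabulated below, where they stop and use (5) or (9). The values $v_j=v(10,4,j)$ needed in the table are

$$
v_4=\log210,\qquad v_3=\log21+\tfrac13,\qquad v_2=\tfrac13\log10+\tfrac23\log6.
$$

| $(N,k,j)$ | Value on stopping | Value on splitting | Gain $g$, rounded down |
|---|---|---|---|
| $(6,2,2)$ | $\log15$ | $\log9$ | 0.736965 |
| $(5,2,2)$ | $\log10$ | $\log6$ | 0.736965 |
| $(10,4,4)$ | $v_4$ | $\log100$ | 1.070389 |
| $(10,4,3)$ | $v_3$ | $\log10+\frac12\log6$ | 0.111241 |
| $(20,8,8)$ | $\log125970$ | $2v_4$ | 1.514229 |
| $(20,8,7)$ | $\log\frac{125970}{20}+\frac7{19}$ | $v_4+v_3$ | 0.549317 |
| $(20,8,6)$ | $\log663+\frac{12}{19}$ | $\frac37(v_4+v_2)+\frac87v_3$ | 0.084473 |

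When $j$ is binomial, so are the two counts in (6). The mean yield of a block therefore equals the sum of its children's mean yields, plus $\sum_j\binom kj\eta^j\gamma^{k-j}g(N,k,j)$. Starting from $(6,2)$ or $(20,8)$ and dividing by the block length gives the achievable rates

$$
R_6=\frac{\log3}3\,\eta+\frac{\log(5/3)}6\,\eta^2,\tag{11}
$$

$$
R_{20}=R_{20}^{0}+0.04449\,\eta^3\gamma+0.21972\,\eta^7\gamma+0.11826\,\eta^6\gamma^2,\tag{12}
$$

where

$$
R_{20}^{0}=0.51699\,\eta+0.14739\,\eta^2+0.10703\,\eta^4+0.07571\,\eta^8.\tag{13}
$$

The coefficients are rounded down. The part $R_{20}^0$ is achieved by splitting alone.

**Result 3.** *For every $\gamma$,*

$$
K(\gamma)\ge R_*(\gamma):=\max\Big\{\max_pR_{\rm pair}(\gamma,p),\;R_6,\;R_{20}\Big\}.
$$

## IV. Channel quality measures

We first derive entanglement rates from the same two operations. We then compare the rates with the earlier lower bounds and with the upper bound.

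**Entanglement from splitting.** Alice sends half of the normalized state proportional to $\sum_{|S|=k}|S\rangle|S\rangle$. Charlie measures only the counts he must announce. Alice chooses $\Gamma$ by a measurement whose Kraus operators are a common multiple of the projectors onto $|S\cap\Gamma|=k'$.

Given the transcript, the global state is the uniform superposition of all consistent $|S\rangle|T\rangle|S\setminus T\rangle$. It factors over the blocks. A block with $j=k$ is maximally entangled with Schmidt rank $\binom Nk$. Hence $R_6$ and $R_{20}^0$ are also achievable in ebits.

**Entanglement from pairing.** Alice sends half of $\sqrt{1-p}\,|00\rangle+\sqrt p\,|11\rangle$ on each site. Put $\lambda=\gamma p$ and $q=\eta p/(1-\lambda)$.

For each pair, Charlie coherently copies his count into a register $X$. State merging [15] transfers $X$ to Alice by LOCC, asymptotically preserving the global state. Its cost in ebits is the quantum conditional entropy of $X$ given her system. Their joint state is diagonal, so by (7) the cost per pair is $2p\,h(\gamma)-2\gamma\eta p^2$.

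Alice measures and announces $y=|S|-J$. She then resets $X$, which is a function of $S$ and $y$. The outcome $y=2$ is discarded. The outcome $y=0$ has probability $(1-\lambda)^2$ and leaves a pure state with entanglement $2h(q)$. The outcome $y=1$ has probability $2\lambda(1-\lambda)$ and leaves

$$
\frac1{\sqrt2}\sum_{z=1,2}\Big(\sqrt{1-q}\,|\{z\}\rangle_A|\emptyset\rangle_C+\sqrt q\,|\{1,2\}\rangle_A|\{\bar z\}\rangle_C\Big)|\{z\}\rangle_E,
$$

where $\bar z$ denotes the other site.

In this case Charlie measures with the Kraus operators $2^{-1/2}[\emptyset]+[\{\bar z\}]$ for $z=1,2$, and announces $z$. Alice tests whether $S=\{\bar z\}$ and discards the pair if so. They keep it with probability $(1+q)/2$. The kept state is pure, with Schmidt weights proportional to $(1-q)/2$ and $q$. Its contribution is

$$
\frac{1+q}2\,h\!\left(\frac{1-q}{1+q}\right)=h(q)-q+1-h\!\left(\frac{1-q}2\right).
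$$

Pure states can be concentrated into ebits at their entanglement entropy [16]. Add the yields, subtract the merging cost, and use

$$
(1-\lambda)h(q)-p\,h(\gamma)=h(p)-h(\lambda),\qquad\lambda(1-\lambda)q=\gamma\eta p^2.
$$

The net rate per channel use is

$$
R_{\rm ent}(\gamma,p)=h(p)-h(\gamma p)+\gamma p(1-\gamma p)\left[1-h\!\left(\frac{1-p}{2-2\gamma p}\right)\right].\tag{14}
$$

No initial entanglement is needed when this rate is positive. The parties work in $r$ rounds, supplying the first by the splitting protocol and each later one from the preceding output. Taking the round length and then $r$ to infinity removes the error and the initial overhead.

**Comparison with the earlier rates.** Let $0<\gamma<1$. The last terms of (10) and (14) are positive for $0<p<1$, so both optimized rates exceed the reverse coherent information. Equation (11) exceeds the triple-rail rate.

For weight two, split a block with one loss into nearly equal halves. This gives $\frac12\log(\lfloor N/2\rfloor\lceil N/2\rceil)$ ebits, which exceeds the value $\log\frac{N-1}2$ in (1). It also exceeds the special value $2/3$ obtained in [8] for $N=4$.

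**Result 4.** *We have $Q_2\ge\max\{\max_pR_{\rm ent},R_6,R_{20}^0\}$. For every $0<\gamma<1$, both $Q_2$ and $K$ strictly exceed all the rates in (1).*

The following table evaluates the formulas, with the new rates rounded down and $U$ rounded up. The first three key entries use (10) with $p=0.44,\,0.40,\,0.38$. The first two entanglement entries use (14) with $p=0.43,\,0.39$.

| $\gamma$ | Best of (1) | New entanglement rate | New key rate | $U$ |
|---|---|---|---|---|
| 0.1 | 0.7301 | 0.7349 | 0.7466 | 0.7629 |
| 0.2 | 0.5701 | 0.5757 | 0.5943 | 0.6183 |
| 0.3 | 0.4495 | 0.4641 | 0.4765 | 0.5037 |
| 0.4 | 0.3525 | 0.3783 | 0.3855 | 0.4068 |
| 0.5 | 0.2729 | 0.3023 | 0.3064 | 0.3220 |
| 0.6 | 0.2113 | 0.2331 | 0.2352 | 0.2460 |
| 0.7 | 0.1585 | 0.1695 | 0.1701 | 0.1770 |
| 0.8 | 0.1057 | 0.1105 | 0.1105 | 0.1136 |
| 0.9 | 0.0528 | 0.0540 | 0.0540 | 0.0549 |

At these points the key rate closes about one half to two thirds of the previous gap.

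**Distance from the upper bound.** We now prove $R_*\ge0.94\,U$ on the whole interval. The function $U$ is the capacity of a classical Z-channel, whose transition matrix is affine in $\gamma$. It is therefore convex and lies below its chords. It also decreases to $U(1)=0$.

*(i) $0\le\gamma\le0.1$.* Direct integration gives

$$
[h(\eta p)-p\,h(\gamma)]-[h(p)-h(\gamma p)]
=\frac1{\ln2}\int_0^{\eta p}\!\!\int_0^{\gamma p}\frac{ds\,dt}{1-s-t}
\le\frac{\gamma\eta p^2}{(1-p)\ln2}.\tag{15}
$$

The maximizer in (2) is $p_*=\tau/(1+\eta\tau)$, where $\tau=\gamma^{\gamma/\eta}$. Since $\ln(1/\tau)\ge\gamma\ge\ln(1+\gamma)$, we have $p_*\le1/2$. Hence

$$
U-R_{\rm pair}(\gamma,p_*)\le\frac{\gamma\eta}4\left(\frac2{\ln2}-1\right)<0.043<0.06\,U.
$$

*(ii) $0.1\le\gamma\le0.3$.* Fix $p=0.38$. Then $R_{\rm pair}$ is convex in $\gamma$, since its second derivative is $p/[\gamma(1-\gamma p)\ln2]-2p^2>0$. It therefore lies above its tangents.

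The tangent at $\gamma=0.3$ has values at least $0.4765$ at $0.3$ and $0.5831$ at $0.2$. The tangent at $\gamma=0.2$ has values at least $0.5932$ at $0.2$ and $0.7214$ at $0.1$. All four exceed $0.94\,U$. On each subinterval, the tangent thus lies above the chord of $0.94\,U$.

*(iii) $0.3\le\gamma\le0.8$.* Expanding (12) gives

$$
R_{20}=0.51699\eta+0.14739\eta^2+0.04449\eta^3+0.06254\eta^4+0.11826\eta^6-0.0168\eta^7-0.02575\eta^8.
$$

Its second derivative increases on $0\le\eta\le0.7$ and stays below $1.42$. On an interval of length $0.1$, the function falls below its chord by at most $1.42(0.1)^2/8<0.0018$.

At $\gamma=0.3,0.4,\dots,0.8$, its values are at least

$$
0.4754,\quad0.3855,\quad0.3064,\quad0.2352,\quad0.1701,\quad0.1097.
$$

Each exceeds $0.94\,U$ by more than $0.0019$, which proves the claim on this range.

*(iv) $0.8\le\gamma<1$.* By convexity, $U/\eta$ is nondecreasing in $\eta$. For $\eta\le0.1$ we have $U/\eta\le0.549$ and $R_6/\eta\ge0.528$. For $0.1\le\eta\le0.2$ we have $U/\eta\le0.568$ and $R_6/\eta\ge0.540$. Both ratios exceed $0.94$. At $\gamma=1$, $R_*=U=0$.

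Finally, $R_{\rm pair}(0.278,0.38)>0.5003$ and $U(0.304)<0.4996$. The capacity $K$ is nonincreasing in $\gamma$, since Charlie can add damping himself. Combining these facts with Result 2 and (2) gives the main result.

**Result 5.** *For every $\gamma$,*

$$
0.94\,U(\gamma)\le R_*(\gamma)\le K(\gamma)\le U(\gamma).
$$

*For any numbers of senders and helpers, the scheme shares $\min\{1,nR_*\}\ge0.94\,C_{\rm ss}$ bits per execution. In the network of [5], it attains $C_{\rm ss}=1$ for $\gamma\le0.278$, and no protocol attains one bit for $\gamma\ge0.304$.*

**Weak damping.** As $\gamma\to0$, the functions maximized in (2), in (10) and in the reverse coherent information all converge uniformly to $h(p)$. Their maximizers therefore tend to $1/2$. Near that point, the difference in (15) is $\gamma p\log\frac1{1-p}+O(\gamma^2)$. The reverse coherent information thus falls short of $U$ by $\gamma/2+o(\gamma)$, while pairing falls short by only $\gamma/4+o(\gamma)$.

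## Conclusion

We found the optimal decoder for the dissipative protocol of [5] and expressed the capacity of its network through the secret-key capacity of amplitude damping. Splitting and pairing then raised the known two-way key and entanglement rates at every nontrivial damping strength. The key protocol needs only preparation and measurement in the energy basis. The achievable rates do not depend on the upper bound (2), which enters only in judging their distance from capacity.

The security statements assume a known channel, ideal GHZ states and shareholders who follow the protocol. We have not determined $K(\gamma)$ exactly. Whether it equals $U(\gamma)$, and whether it strictly exceeds $Q_2(\gamma)$, remain open.
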